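\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Power laws in evolving networks with the shortest distance rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the growing network of Jost and Joy, in which a new node links to a random node and then makes $m-1$ further links to friends of its present friends. Simulations have led to conflicting views on whether this rule gives a power law. We prove for every $m\ge2$ that the attachment rate is of the order of the degree, and that the degree distribution lies between two power laws. For $m=2$ we prove that the distribution has a definite exponent. This exponent is finite and larger than $4.9$, in contrast to the value $3$ of the Barab\'asi--Albert model. We also show that the first eigenvalue of the graph Laplacian tends to zero for every $m$, and that it is $n^{-1+o(1)}$ in a network of $n$ nodes when $m=2$.
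\end{abstract}

\maketitle

\section{Introduction}

Growing random graphs are used to explain how the global features of a network arise from the way its nodes choose their links. The best known example is the model of Barab\'asi and Albert \cite{ba}, where a node attracts links in proportion to its degree and the degrees follow a power law with exponent $3$ \cite{brst}. There the preference for high degree is put in by hand, and a newcomer needs information about the whole network. One would like to obtain this preference from a local rule.

Jost and Joy \cite{jj} proposed such a rule. A new node is anchored at a random node and makes the rest of its $m$ links, one at a time, to nodes at distance $2$ from itself. Their simulations showed a power law for $m=4$ and a linear attachment rate for $m=5$. For smaller $m$ the measured rate was sublinear, and for $m=3$ the tail looked exponential. Bianconi et al.\ \cite{bdif} later studied a family of models that contains the case $m=2$. From simulations and a rate equation they concluded that degree correlations make the attachment sublinear, so that the distribution is broad but not a power law. We know of no proof of either behavior for any $m$. The difficulty is that the growth of a degree depends on the degrees of the neighbors, which depend on those of their neighbors, and so no closed equation is available.

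We show here that linear attachment and polynomial tails emerge for every $m\ge2$. For this we assign to each node a potential that measures the capacity of its neighborhood to send it links, and we prove that each link received adds more capacity on average than is lost in the meantime. For $m=2$ we go further. The part of the network that grows out of a link forgets its surroundings at an exponential rate. This forces all degrees to grow with one common exponent, which then determines the degree distribution.

\section{Network construction}

Fix $m\ge2$ and let $G_{m+1}$ be the complete graph on the \emph{initial} nodes $1,\dots,m+1$. Given $G_n$, node $n+1$ chooses its \emph{anchor} $u_1$ uniformly. Having chosen $S_j=\{u_1,\dots,u_j\}$ with $j<m$, it chooses $u_{j+1}$ uniformly from the set $\partial S_j$ of nodes outside $S_j$ with a neighbor in $S_j$. It is linked to $u_1,\dots,u_m$, which we call its \emph{parents}; we also say that these nodes are \emph{hit}. This is Model 1 of \cite{jj}.

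We write $k_v$ for the degree of $v$ and $w\sim v$ for adjacency. The \emph{attachment rate} of $v$ is $r_v=n\,\PP(v\in S_m\mid G_n)$. Let $P_n(k)$ and $Q_n(k)$ be the fractions of nodes of $G_n$ with degree equal to $k$ and at least $k$. By a \emph{limit distribution} $P$ we mean a limit point of the averages
\[
\frac1{\log n}\sum_{l=m+1}^n\frac{\E P_l(\cdot)}{l},
\]
and we put $Q(k)=\sum_{j\ge k}P(j)$. Since the mean degree is at most $2m$, limit distributions exist and have total mass one. If $\E P_n$ converges, its limit is the only one. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $m$ and on parameters that have been fixed, such as $\varepsilon$.

Our results are as follows.

\begin{theorem}\label{t1}
For every $m\ge2$ there is $a<\infty$ such that the following hold.

(a) There are random variables $J_v$ with $\PP(J_v>x)\le Ce^{-cx}$ such that, in every $G_n$ containing $v$,
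\[
c\,(k_v-J_v)\le r_v\le C\,k_v .
\]

(b) For all $n$ and $k_0\ge1$, with probability at least $1-C/k_0$,
\[
\tfrac14k^{-a}\le Q_n(k)\le 2m/k\qquad\text{for all } k_0\le k\le n^{1/a}.
\]

(c) Every limit distribution satisfies, for all $k\ge m$,
\[
c\le \frac{kP(k)}{Q(k)}\le C,\qquad c\,k^{-a-1}\le P(k)\le C\,k^{-2}.
\]
\end{theorem}

The ratio $kP(k)/Q(k)$ is the local slope of the tail in a doubly logarithmic plot. It would be unbounded for an exponential or stretched exponential tail.

\begin{theorem}\label{t2}
Let $m=2$. There is a constant $\alpha$ with $0<\alpha\le0.256$ such that the following hold.

(a) Almost surely, the degree of each fixed node and the maximal degree of $G_n$ are $n^{\alpha+o(1)}$.

(b) For $0<\varepsilon<\alpha$, the probability that
\[
k^{-1/\alpha-\varepsilon}\le Q_n(k)\le k^{-1/\alpha+\varepsilon}\qquad\text{for all } k_0\le k\le n^{\alpha-\varepsilon}
\]
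tends to $1$ as $k_0\to\infty$, uniformly in $n$.

(c) Every limit distribution satisfies $P(k)=k^{-\gamma+o(1)}$, where $\gamma=1+1/\alpha>4.9$.
\end{theorem}

\begin{theorem}\label{t3}
For every $m\ge2$, the first nonzero eigenvalue $\lambda_1$ of the normalized Laplacian of $G_n$ tends to $0$ almost surely. For $m=2$ we have $\lambda_1=n^{-1+o(1)}$ almost surely, and the clustering coefficient $\mathcal C_n$ satisfies $\sup_n\E[1/\mathcal C_n]<\infty$.
\end{theorem}

In the proofs we use the usual embedding in continuous time \cite{ak}: each node anchors a new node at rate $1$. Then $v$ is hit at rate $r_v$. We write $\mathcal F_t$ for the history up to time $t$, and $\LL X$ for the drift of a quantity $X$, that is, the generator applied to it. The process may be started from any \emph{admissible} graph, meaning one that occurs with positive probability. Constants never depend on the starting graph.

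To return to discrete time, let $b=\max(v,m+1)$. The age of $v$ when the size reaches $n$ is a sum of independent exponential variables with rates $b,\dots,n-1$, and it is independent of the sequence $(G_l)$. Its mean is within $1/3$ of $\log(n/b)$ and its variance is below $1/2$. With probability at least $1/2$ it therefore lies between $t_-$ and $t_+$, where $t_\pm=\max\{0,\log(n/b)\pm2\}$. If $k_v(t)$ is the degree at age $t$, it follows that
\begin{equation}\label{transfer}
\PP\big(k_v(G_n)<k\big)\le2\,\PP\big(k_v(t_-)<k\big),\qquad
\PP\big(k_v(G_n)\ge k\big)\le2\,\PP\big(k_v(t_+)\ge k\big).
\end{equation}

\section{Attachment rate}

Fix a node $v$. For $w\sim v$ let $\ell_w$ be the number of neighbors of $w$, other than $v$, that have the minimal degree $m$.

\begin{lemma}\label{rates}
With $\Lambda=(1+m/2)^{m-1}/m$ we have
\begin{equation}\label{r1}
1+\sum_{w\sim v}\frac1{k_w}\le r_v\le\Lambda k_v .
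\end{equation}
For $m=2$ the left inequality is an equality and $\Lambda=1$. For $m\ge3$ we also have
\begin{equation}\label{r2}
r_v\ge\frac1{2m}\sum_{w\sim v}\frac{\ell_w}{k_w}.
\end{equation}
\end{lemma}

\begin{proof}
The left side of (\ref{r1}) is the rate at which $v\in\{u_1,u_2\}$. If $m\ge3$ and $y$ is counted by $\ell_w$, then $(u_1,u_2,u_3)=(y,w,v)$ occurs at rate at least $1/(m(m+k_w))\ge1/(2mk_w)$. These events are disjoint, which gives (\ref{r2}).

Let $r^{(j)}_v$ be the rate at which $v\in S_j$, so that $r_v^{(1)}=1\le k_v/m$. If $j<m$ and $v\in\partial S_j$, then $S_j$ contains some $x\sim v$, and $|\partial S_j|\ge k_x-(m-2)\ge2k_x/m$. Hence
\[
r_v^{(j+1)}\le r_v^{(j)}+\frac m2\sum_{x\sim v}\frac{r_x^{(j)}}{k_x}.
\]
By induction, $r_v^{(j)}\le(1+m/2)^{j-1}k_v/m$ for all nodes $v$.
\end{proof}

No lower bound of order $k_v$ holds in all graphs, because the neighbors of $v$ may all have huge degrees. The next lemma provides the potential with which we show that such a state does not last.

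\begin{lemma}\label{potential}
There are a constant $K$ and a function $\Phi$ of the graph and of $v$, with $0\le\Phi\le Cr_v$, such that $\Phi$ jumps at rate at most $Cr_v$, its jumps are at most $C$ in size, and
\[
\LL\Phi\ge r_v\qquad\text{whenever } k_v\ge K .
\]
\end{lemma}

\begin{proof}
Let first $m\ge3$. Put
\[
h_k=\max\Big(\frac1k-\frac1K,\,0\Big),\qquad \phi_k=\sum_{i>k}h_i,\qquad
\Phi=\sum_{w\sim v}\big(\phi_{k_w}+h_{k_w}\ell_w\big).
\]
Consider the term of a neighbor $w$ with $k_w=k$ and $\ell_w=\ell$, and an arrival that hits $j$ of the $\ell$ nodes counted. If $w$ is not hit, the term changes by $-h_kj$. If $w$ is hit, it gains a neighbor of degree $m$, and the term changes by
\[
\phi_{k+1}+h_{k+1}(\ell+1-j)-\phi_k-h_k\ell=-(h_k-h_{k+1})\ell-h_{k+1}j .
\]
By (\ref{r1}), $w$ is hit at rate at most $\Lambda k$, and each of the $\ell$ nodes at rate at most $\Lambda m$. Since $h_k\le1/k$ and $h_k-h_{k+1}\le1/k^2$, the drift of the term is at least $-\Lambda(m+1)\ell/k$. On the other hand, each hit of $v$ creates a new term of size at least $\phi_m$. By (\ref{r2}),
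\[
\LL\Phi\ge\big(\phi_m-2m(m+1)\Lambda\big)\,r_v .
\]
As $\phi_m\ge\sum_{i=m+1}^K1/i-1$, the bracket exceeds $1$ when $K$ is large.

For $m=2$ put instead
\begin{equation}\label{phi2}
\phi_k=\sum_{k\le i<K}\frac{1}{i\,(i/2+2/5)} .
\end{equation}
As $K\to\infty$, $\phi_2$ tends to a limit larger than $\sum_{i\ge2}2/(i(i+1))=1$. Fix $K\ge15$ with $\phi_2>1$, and let $\Phi$ be the sum of $\phi_{k_w}/(\phi_2-1)$ over the neighbors $w$ of $v$ that are not initial nodes. Such a $w$ has a parent other than $v$, and every parent has degree at least $3$. If $k_w=k$ and $k_v\ge K$, then
\[
r_w\le1+\frac1{15}+\frac13+\frac{k-2}2=\frac k2+\frac25,
\]
so that $r_w(\phi_k-\phi_{k+1})\le1/k$. Therefore
\[
(\phi_2-1)\LL\Phi\ge\phi_2r_v-\sum_{w\sim v}\frac1{k_w}\ge(\phi_2-1)r_v .
\]

In both cases the terms of $\Phi$ are bounded and vanish for $k_w\ge K$. By (\ref{r1}), at most $Kr_v$ neighbors have $k_w<K$, and so $\Phi\le Cr_v$. A jump of $\Phi$ requires a hit of $v$, of one of these neighbors, or of a node of degree $m$ adjacent to one of them. By (\ref{r1}) this has total rate at most $Cr_v$. Finally, one arrival changes at most $1+m+m^2$ terms.
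\end{proof}

\begin{lemma}\label{growth}
Start from any admissible graph and let $D(t)=1+k_v(t)-k_v(0)$. There is a random variable $J$ with $\PP(J>x)\le Ce^{-cx}$ such that
\begin{equation}\label{linear}
D(t)\le J+Cr_v(t)\qquad\text{for all }t\ge0 .
\end{equation}
Moreover, for $0\le s\le t/2$,
\begin{equation}\label{ratio}
\E\frac{D(t-s)}{D(t)}\le Ce^{-cs},\qquad \E\frac1{D(t)}\le Ce^{-ct}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=D-2\Phi$ and $J=\sup_tZ(t)$. Then (\ref{linear}) holds because $\Phi\le Cr_v$. Let $\sigma$ be the first time at which $k_v\ge K$. We have $Z\le K$ on $[0,\sigma]$. From $\sigma$ on, $\LL Z\le-r_v$, and $Z$ makes bounded jumps at rate at most $Cr_v$. For a small constant $\theta>0$ we get
\[
\LL e^{\theta Z}\le e^{\theta Z}(-\theta+C\theta^2)\,r_v\le0 .
\]
The maximal inequality for nonnegative supermartingales gives $\PP(J>x)\le e^{\theta(K-x)}$.

Now let $t_0=t-s\ge s$. Since $v$ is an anchor at rate $1$, we have $D(t_0)\ge t_0/2\ge2J$ outside an event of probability $Ce^{-cs}$. In that case (\ref{linear}) gives $r_v\ge c_1D$ at all times from $t_0$ on, for a constant $c_1>0$. Let $\tau$ be the first time from $t_0$ on at which this inequality fails. Before $\tau$,
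\[
\LL\frac1D=-\frac{r_v}{D(D+1)}\le-\frac{c_1}{2D},
\]
and hence $\E[D(t_0)/D(t);\,\tau>t]\le e^{-c_1s/2}$. As the ratio is at most $1$, this proves the first bound in (\ref{ratio}). The second follows by taking $s=t/2$.
\end{proof}

Theorem \ref{t1}(a) follows from (\ref{r1}) and from (\ref{linear}) applied at the birth of $v$.

\section{Degree distribution}\label{degrees}

We now prove parts (b) and (c) of Theorem \ref{t1}. The upper bound in (b) is Markov's inequality. By (\ref{ratio}) and (\ref{transfer}) there is $\eta>0$ with
\[
\PP\big(k_v(G_n)<k\big)\le Ck\,(v/n)^{\eta}.
\]
Take $a=3/\eta$ and $k\le n^{1/a}$. Each of the first $\lfloor nk^{-a}\rfloor\ge nk^{-a}/2$ nodes has degree below $k$ with probability at most $Ck^{-2}$. By Markov's inequality, with probability at least $1-2Ck^{-2}$ half of them have degree at least $k$. Summing the failure probabilities over $k\ge k_0$ proves (b). It follows that every limit distribution has $ck^{-a}\le Q(k)\le2m/k$.

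For (c) we use the rate equation of \cite{krl} in a form that needs no closure assumption. Fix $k\ge m$. Let $q_l=\E Q_l(k+1)$, and let $R_l$ be the expectation of $l^{-1}\sum_{v:k_v=k}r_v$ in $G_l$. Then $R_l=(l+1)q_{l+1}-lq_l$ exactly, and so
\[
\sum_{l\le n}\frac{R_l}l=\sum_{l\le n}\frac{q_l}l+O(1).
\]
In Theorem \ref{t1}(a) we separate the nodes with $J_v>k/2$ from the rest and obtain
\[
ck\big(\E P_l(k)-Ce^{-ck}\big)\le R_l\le Ck\,\E P_l(k).
\]
Averaging and passing to the limit gives
\[
ck\big(P(k)-Ce^{-ck}\big)\le Q(k+1)\le CkP(k).
\]
The right inequality yields $Q(k)\le(1+Ck)P(k)$. The left one yields $P(k)\le CQ(k)/k$, because $Q(k)\ge ck^{-a}$ absorbs the exponential term. This completes the proof of Theorem \ref{t1}.

\section{Correlations}

In this section and the next, $m=2$. Each link $\{x,y\}$ then \emph{fires} at rate $1/k_x+1/k_y\le1$, creating a node with parents $x$ and $y$. The \emph{family} of a link $f$ present at time $0$ consists of the nodes created later by $f$ or by links with an end in the family. Distinct links of the starting graph have disjoint families. These interact through the degrees of shared nodes, and we need two estimates for this interaction.

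Let $F$ be a nonempty set of links at $v$. Its \emph{descendants} at time $t$ are the links of $F$ together with the links from $v$ into their families. Let $N_F(t)$ be their number. If $F$ consists of all links at $v$, then $N_F=k_v$. Each firing of a descendant adds one descendant, so $N_F$ is dominated by a Yule process of rate $1$. Define
\begin{equation}\label{alpha}
g(t)=\sup\E N_{\{f\}}(t),\qquad \alpha=\lim_{t\to\infty}\frac{\log g(t)}t,
\end{equation}
where the supremum is over all admissible graphs, nodes $v$ and links $f$ at $v$. The function $g$ is nondecreasing, $1\le g(t)\le e^t$, and $g(t+s)\le g(t)g(s)$ by the Markov property. Hence the limit exists and $g(t)\ge e^{\alpha t}$. By (\ref{ratio}) and Jensen's inequality, $g(t)k_v(0)\ge\E k_v(t)\ge ce^{ct}$, and so $\alpha>0$.

\begin{lemma}\label{moments}
We have $\operatorname{Var}N_F(T)\le e^{10T}|F|$. For fixed $p\ge1$ and $\varepsilon>0$ we have $\|N_F(t)\|_p\le Ce^{(\alpha+\varepsilon)t}|F|$.
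\end{lemma}

\begin{proof}
Let $G'$ arise from $G$ by one firing of a link $f_0$. We run the processes from $G$ and $G'$ together. A link present in both copies fires in both at the smaller of its two rates, and in one copy only at the excess rate. Call a node \emph{unmatched} if it is present in one copy only. For a link $f$ of $G$, let $U_f$ be the number of unmatched nodes in its family.

We bound the rate at which $U_f$ increases. A link present in one copy only joins an unmatched node to one of its two parents, so such links contribute at most $2U_f$. A common node $y$ with degrees $k,k'$ in the two copies has at most $\min(k,k')$ common links. Its contribution to their excess rates is at most
\[
\min(k,k')\,\Big|\frac1k-\frac1{k'}\Big|=\frac{|k-k'|}{\max(k,k')},
\]
and $|k-k'|$ is at most the number of unmatched nodes with parent $y$. The common nodes in the family of $f$ thus contribute at most $U_f$ in total. An end $y$ of $f$ contributes at most $\sum_{f'\ni y}U_{f'}/k_y(G)$. Therefore, componentwise,
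\[
\frac d{dt}\E U\le A\,\E U,\qquad A_{ff'}=3\delta_{ff'}+\sum_{y\in f\cap f'}\frac1{k_y(G)} .
\]
The matrix $A$ is nonnegative and symmetric, with row sums $5$. The firing of $f_0$ changes the expected number of descendants of $F$ a time $s$ later by at most $b_{f_0}=\sum_{f\in F}(e^{sA})_{ff_0}$. We have $b_{f_0}\le e^{5s}$ and $\sum_{f_0}b_{f_0}=e^{5s}|F|$, so $\sum_{f_0}b_{f_0}^2\le e^{10s}|F|$.

Applied to the graph and the descendants at time $t$, this bounds the possible jumps of the martingale $\E[N_F(T)\mid\mathcal F_t]$. Since links fire at rate at most $1$,
\[
\operatorname{Var}N_F(T)\le\int_0^Te^{10(T-t)}\,\E N_F(t)\,dt\le e^{10T}|F| .
\]

Now fix $T$ with $2g(T)\le e^{(\alpha+\varepsilon)T}$. The variable $N_F(T)/|F|$ has mean at most $g(T)$ and variance $O(1/|F|)$, and each of its moments is uniformly bounded by the Yule domination. Its $L^p$ norm is therefore at most $2g(T)$ once $|F|$ exceeds a constant. Hence $\E N_F(T)^p\le e^{p(\alpha+\varepsilon)T}|F|^p+C$ for all $F$. Iteration and the monotonicity of $N_F$ give the second claim.
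\end{proof}

By its definition, $\alpha$ is the growth rate in the most favorable surroundings. To see that it is attained in all surroundings, we show that these are forgotten.

Suppose that a node $x$ with parents $v,w$ has just been born at time $0$. Its \emph{branch} $B_t$ consists of $x$ and the families of $\{v,x\}$ and $\{w,x\}$, together with all links at these nodes. We label its nodes in order of birth. The only outside nodes adjacent to the branch are the \emph{base nodes} $v,w$. A branch of $|B|$ nodes has $2|B|$ links, so $|B_t|$ is dominated by a Yule process of rate $2$.

The surroundings enter only through the terms $1/k_z$, $z\in\{v,w\}$, in the rates of the links $\{z,y\}$ with $y\in B_t$. If these terms are deleted, $B_t$ becomes a Markov chain in its own right, which we call the \emph{free branch}. The deleted rate need not become small in total, but it is spread over more and more links. In the spirit of Kakutani's theorem \cite{kak}, this makes it hard to detect. Let $\kappa_j$ be the relative entropy of the true law of $B_{j+1}$ given $\mathcal F_j$, with respect to the law of the free branch run for unit time from $B_j$.

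\begin{lemma}\label{entropy}
There is $c_0>0$ such that, if both base nodes have degree at least $M$ at time $0$, then
\[
\E\kappa_j\le C\min\big(e^{-c_0j},\,e^{2j}/M^2\big),
\]
where $C$ does not depend on $M$.
\end{lemma}

\begin{proof}
Compare on $[j,j+1]$ the process of the whole graph with the process in which the above terms are deleted. For jump processes with rates $\nu$ and $\nu'$ started at the same state, the relative entropy of the path laws is the expected time integral, under the first law, of $\sum(\nu\log(\nu/\nu')-\nu+\nu')$. Passing from the path to $B_{j+1}$ can only decrease it. For a link $\{z,y\}$ we have $\nu'=1/k_y$ and $\nu=(1+\rho)\nu'$ with $\rho=k_y/k_z$. Since $(1+\rho)\log(1+\rho)-\rho\le\rho\log(1+\rho)$,
\[
\E\kappa_j\le\int_j^{j+1}\E\big[H_v(t)+H_w(t)\big]\,dt,\qquad
H_z=\frac1{k_z}\sum_{y\in B,\ y\sim z}\log\Big(1+\frac{k_y}{k_z}\Big).
\]
The degrees in $B$ add up to at most $4|B|$. Thus $H_z\le4|B|/M^2$, which gives the second bound.

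For the first, let $D$ be as in Lemma \ref{growth} for the node $z$. The number $n_z(t)$ of neighbors of $z$ in $B_t$ satisfies $n_z(t)\le D(t)\le k_z(t)$. Take $s\le t/2$, and let $Y$ be the total degree at time $t$ of those of these neighbors that were born after $t-s$. We use $k_y\le|B_t|+1$ for the older neighbors and $\log(1+\rho)\le\rho$ for the younger ones. This gives
\[
H_z(t)\le\frac{D(t-s)}{D(t)}\log(2+|B_t|)+\frac{Y}{D(t-s)^2}.
\]
From time $t-s$ on, $\LL n_z\le n_z$ and $\LL Y\le Y+2n_z$, so $\E[Y\mid\mathcal F_{t-s}]\le2se^sD(t-s)$. Also $\E\log^2(2+|B_t|)\le C(1+t)^2$. By the Cauchy--Schwarz inequality and (\ref{ratio}),
\[
\E H_z(t)\le C(1+t)e^{-cs/2}+Cse^{s}e^{-c(t-s)} .
\]
Taking $s$ to be a small fixed multiple of $t$ finishes the proof.
\end{proof}

\section{Degree exponent}

Let $N(B)$ be the number of neighbors of the base node $v$ in the branch $B$. Thus $N(B_t)=N_{\{f\}}(t)$ for $f=\{v,x\}$.

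\begin{lemma}\label{uniform}
There are constants $M$ and $c_*>0$, and arbitrarily large integers $T$, such that $\E N(B_T)\ge c_*e^{\alpha T}$ for every branch whose base nodes have degree at least $M$ at its birth.
\end{lemma}

\begin{proof}
Fix $\delta=\min(\alpha/2,c_0/12)$. The sequence $g(T)e^{-(\alpha-\delta)T}$ tends to infinity, so it sets infinitely many records. At a record $T$,
\begin{equation}\label{record}
g(T-j)\le e^{-(\alpha-\delta)j}g(T),\qquad j=0,\dots,T .
\end{equation}
We consider only large $T$ of this kind. No constant below depends on $T$.

\emph{Comparison with the free branch.} Let $\mu_s(B)$ be the expectation of $N$ for the free branch run for time $s$ from $B$. Then
\begin{equation}\label{free}
\mu_s(B)\le g(s)N(B).
\end{equation}
Indeed, by letting $\{v,w\}$ fire many times we can place $B$ in admissible graphs with $k_v,k_w\to\infty$. The true branch then converges in law to the free one on $[0,s]$, and Fatou's lemma applies.

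Let $\pi$ and $\pi'$ be the two laws in the definition of $\kappa_j$. Under both, $N$ has second moment at most $CN(B_j)^2$. By (\ref{free}), the Cauchy--Schwarz inequality and Pinsker's inequality $\|\pi-\pi'\|_1^2\le2\kappa_j$,
\[
\big|\E[\mu_{T-j-1}(B_{j+1})\mid\mathcal F_j]-\mu_{T-j}(B_j)\big|
\le g(T-j-1)\int N\,d|\pi-\pi'|\le Cg(T-j)N(B_j)\kappa_j^{1/4}.
\]
Lemma \ref{moments} gives $\|N(B_j)\|_2\le Ce^{(\alpha+\delta)j}$. We take expectations, sum over $i\le j<T$ and use (\ref{record}):
\begin{equation}\label{tele}
\big|\E N(B_T)-\E\mu_{T-i}(B_i)\big|\le Cg(T)\sum_{j\ge i}e^{2\delta j}(\E\kappa_j)^{1/4}.
\end{equation}
Since $2\delta<c_0/4$, Lemma \ref{entropy} shows that the last sum tends to $0$ as $i\to\infty$, uniformly over all branches. For $i=0$ it tends to $0$ as $M\to\infty$, by dominated convergence.

\emph{Some branch has mean of order $g(T)$.} Let $\beta(t)\le g(t)$ be the supremum of $\E N(B_t)$ over all branches. A link starts branches at rate at most $1$. Hence, for any integer $L\le T$,
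\[
g(T)\le1+\int_0^T\beta(T-s)\,ds\le1+L\beta(T)+\sum_{j=L}^{T}g(T-j).
\]
By (\ref{record}), a suitable constant $L$ makes the sum at most $g(T)/2$. So there is $c_2>0$ such that, for each large record $T$, some branch has $\E N(B_T)\ge3c_2g(T)$.

\emph{The free branch has mean of order $g(T)$.} Fix $i\ge1$ so that the right side of (\ref{tele}) is at most $c_2g(T)$. By the Yule domination, we can then fix $R$ so that $\E[N(B_i);\,|B_i|>R]\le c_2$ for all branches. For the branch just found, (\ref{free}) and (\ref{tele}) give
\[
\E\big[\mu_{T-i}(B_i);\,|B_i|\le R\big]\ge c_2g(T).
\]
Thus some state $B$ with $|B|\le R$ has $\mu_{T-i}(B)\ge c_2g(T)$. There are finitely many states of this size. The free branch is in each of them with positive probability at time $i$, because all its links fire at positive rates. Hence $\mu_T(B_0)\ge2c_*g(T)$ for a constant $c_*>0$, where $B_0$ is the branch with one node.

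Finally, use (\ref{tele}) with $i=0$ and with $M$ so large that its right side is at most $c_*g(T)$. This gives $\E N(B_T)\ge c_*g(T)\ge c_*e^{\alpha T}$.
\end{proof}

\begin{lemma}\label{lower}
For fixed $\alpha'<\alpha$, the degree of any node at age $t$ satisfies $\PP(k_v(t)<e^{\alpha't})\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
Call the age $s$ \emph{good} if $r_v-1=\sum_{w\sim v}1/k_w\ge c_3k_v$ at that age. Since $v$ is hit at rate at least $1$, (\ref{linear}) shows for a small constant $c_3$ that $s$ is good with probability at least $1-Ce^{-cs}$. At a good age, at least $c_3k_v/2$ neighbors $w$ have degree at most $2/c_3$.

Take such a $w$, and take $M$ from Lemma \ref{uniform}. Until $w$ has been hit $M$ more times, $r_w$ is bounded above and the rate of $\{v,w\}$ is bounded below by positive constants. So with probability bounded below, the next $M$ hits of $w$ are all firings of $\{v,w\}$ and occur within unit time. The last of them starts a branch to which Lemma \ref{uniform} applies. Different $w$ give disjoint branches. Hence, at a good age $s$ and for $T$ as in that lemma,
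\[
\E[k_v(s+T+1)\mid\mathcal F_s]\ge c_4e^{\alpha T}k_v(s),
\]
with $c_4$ independent of $T$.

Given $0<\varepsilon<\alpha$, fix such a $T$ with $c_4e^{\alpha T}\ge2e^{(\alpha-\varepsilon)(T+1)}$. Chebyshev's inequality, Lemma \ref{moments} and (\ref{ratio}) yield
\[
\PP\big(k_v(s+T+1)<e^{(\alpha-\varepsilon)(T+1)}k_v(s)\big)\le Ce^{-cs}+C\,\E\frac1{k_v(s)}\le Ce^{-cs}.
\]
We sum this over $s=\varepsilon t+i(T+1)$, $i\ge0$. With probability at least $1-Ce^{-ct}$, we get $\log k_v(t)\ge(\alpha-\varepsilon)((1-\varepsilon)t-T-1)$. For small $\varepsilon$ and large $t$ this exceeds $\alpha't$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemmas \ref{moments} and \ref{lower} and by (\ref{transfer}), for fixed $p\ge1$, $\varepsilon>0$ and $\alpha'<\alpha$,
\begin{equation}\label{both}
\E\,k_v(G_n)^p\le C(n/v)^{p(\alpha+\varepsilon)},\qquad
\PP\big(k_v(G_n)<(n/v)^{\alpha'}\big)\le C(v/n)^{c}.
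\end{equation}
By the first bound, the maximal degree exceeds $n^{\alpha+2\varepsilon}$ with probability at most $Cn^{1-p\varepsilon}$, which is summable for large $p$. The second bound is summable along $n=2^i$. The Borel--Cantelli lemma and the monotonicity of degrees prove (a).

Write $\langle k^p\rangle$ for the average of $k_v^p$ over $G_n$. The first bound in (\ref{both}) gives
\begin{equation}\label{mom}
\sup_n\E\langle k^p\rangle<\infty\qquad\text{for }p<1/\alpha .
\end{equation}
As $Q_n(k)\le\langle k^p\rangle k^{-p}$, this proves the upper bound in (b). For the lower bound choose $a$ with $1/\alpha<a<\min\{1/\alpha+\varepsilon,\,1/(\alpha-\varepsilon)\}$. By (\ref{both}) with $\alpha'=1/a$, each node $v\le nk^{-a}$ has degree below $k$ with probability at most $Ck^{-c}$. As in Section \ref{degrees}, $Q_n(k)\ge k^{-a}/4$ with probability at least $1-Ck^{-c}$, for each $k\le n^{1/a}$. A union bound over the powers of two above $k_0$ and the monotonicity of $Q_n$ give (b). By (b) and (\ref{mom}), every limit distribution has $Q(k)=k^{-1/\alpha+o(1)}$. Theorem \ref{t1}(c) then gives $P(k)=k^{-1-1/\alpha+o(1)}$.

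It remains to bound $\alpha$. Put $\bar\alpha=0.256$ and
\[
\psi_k=\sum_{i\ge0}\frac{(1+\bar\alpha)^{-i-1}}{k+i},\qquad \Psi=\sum_{w\sim v}\psi_{k_w}.
\]
Then $\psi_k-\psi_{k+1}=1/k-\bar\alpha\psi_k>0$ and $\psi_2=1.256\log(4.90625)-1<1$. Every node is hit at rate at least $1$, so
\[
\LL\Psi\le r_v-\sum_{w\sim v}\Big(\frac1{k_w}-\bar\alpha\psi_{k_w}\Big)=1+\bar\alpha\Psi .
\]
Since $r_v\le1+(1+\bar\alpha)\Psi$, the expected degree at age $t$ is at most $Ce^{\bar\alpha t}$. Lemma \ref{lower} now forces $\alpha\le\bar\alpha$.
\end{proof}

\section{First eigenvalue}

As in \cite{jj}, $\lambda_1$ is the infimum of $\sum_{x\sim y}(u(x)-u(y))^2/\sum_xk_xu(x)^2$ over functions $u\ne0$ with $\sum_xk_xu(x)=0$. Suppose that a set $B$ of nodes is joined to its complement by $b$ links. A test function that is constant on each side gives
\begin{equation}\label{cut}
\lambda_1\le\frac bm\Big(\frac1{|B|}+\frac1{n-|B|}\Big).
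\end{equation}

Let $m\ge2$. Call $x_1<\dots<x_L$ a \emph{chain} if $x_i\sim x_j$ whenever $0<|i-j|\le m$, and no member has been hit by a node outside the chain. The members have degree at most $2m$, and at most $m^2$ links leave the chain. Let $X_L(n)$ be the number of chains of length $L$ in $G_n$. Its increments are bounded for fixed $L$, since a node lies in a bounded number of such chains.

Each new node is a chain of length $1$. A given chain is extended with probability at least $(2m^2)^{-m}/n$ per step, namely when the new node chooses $x_L,x_{L-1},\dots$ in this order. By (\ref{r1}) it ceases to be a chain with probability at most $C/n$. We show by induction on $L$ that $\liminf X_L(n)/n>0$ almost surely. By the preceding remarks and the induction hypothesis, the conditional mean increment of $X_L$ is eventually at least $\xi-CX_L(n)/n$ for some random $\xi>0$. During steps $n/2,\dots,n$ it is therefore at least $\xi/2$ whenever $X_L<\xi n/(4C)$. The martingale part of $X_L$ is almost surely $o(n)$ by Azuma's inequality. Starting from the last of these steps at which $X_L\ge\xi n/(4C)$, or from step $n/2$ if there is none, we get
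\[
X_L(n)\ge\min\{\xi n/(4C),\,\xi n/4\}-o(n).
\]
This completes the induction. By (\ref{cut}), $\limsup\lambda_1\le m/L$ for every $L$, and so $\lambda_1\to0$.

Now let $m=2$, and let $x$ be a newborn node with parents $v,w$. Consider the following event. The link $\{v,x\}$ fires and creates a node $y$. Afterwards $v,w,x,y$ all reach degree at least $M$, and up to that moment there is no other firing of $\{v,x\}$, $\{w,x\}$ or $\{v,y\}$. This event has probability at least a constant $p_M>0$. Indeed, $\{v,x\}$ starts with rate at least $1/2$ while $r_x\le2$, the links $\{v,w\}$ and $\{x,y\}$ have rate at least $1/M$ while one of their ends has degree below $M$, and the forbidden firings have total rate at most $3$.

By (\ref{ratio}), the expected number of later firings of the three forbidden links is at most
\[
6\int_0^\infty\min(1/M,\,Ce^{-ct})\,dt\le\tfrac12
\]
for large $M$. So, whatever the past, with probability at least $p_M/2$ the branch of $x$ stays joined to the rest by only three links forever. By L\'evy's zero--one law, such a branch exists almost surely. Once these links have stopped firing, every new node lies on the same side as its anchor.

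For any node and any starting step, consider the later nodes whose sequence of successive anchors first enters the existing graph at that node. Their number follows a P\'olya urn, so they form a positive limiting fraction of the network. Almost surely this holds for all nodes and steps at once. Both sides of our cut therefore have size of order $n$, and (\ref{cut}) gives $\lambda_1=O(1/n)$ almost surely.

Conversely, every connected graph satisfies $\lambda_1\ge1/(\operatorname{diam}\cdot\sum_xk_x)$ \cite[Lemma 1.9]{chung}. The anchor links form a random recursive tree grown from the initial nodes, whose height is almost surely $O(\log n)$ \cite{pittel}. Hence $1/\lambda_1=O(n\log n)$, and so $\lambda_1=n^{-1+o(1)}$.

\section{Clustering}

The clustering coefficient is three times the number of triangles divided by $\sum_v\binom{k_v}2$. For $m=2$ there are exactly $n-2$ triangles, so $1/\mathcal C_n\le\langle k^2\rangle/2$. Since $2<1/\alpha$, (\ref{mom}) bounds the expectation of the right side. This completes the proof of Theorem \ref{t3}.

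\section{Comparison with related network constructions}

Dorogovtsev et al.\ \cite{dms} join the new node to both ends of a uniformly chosen link. The attachment rate is then exactly proportional to the degree and the exponent is $3$; see \cite{gao} for a proof. Our case $m=2$ produces the same class of graphs, and Theorem \ref{t2} shows that choosing a node first changes the exponent. Holme and Kim \cite{hk} combine triangle formation with an explicit preference for high degree.

V\'azquez \cite{vaz} and Jackson and Rogers \cite{jr} obtained power laws for related local rules in mean field approximation. Bianconi et al.\ \cite{bdif} disputed this for the model with $m=2$ in which the second link closes a triangle with probability $q$ and is uniform otherwise. Our argument extends to such mixtures. Let each link after the first follow the shortest distance rule with probability $q$, and go to a uniform node not yet chosen otherwise. For $m\ge3$, Lemma \ref{rates} holds with a larger $\Lambda$ and a factor $q^2$ in the lower bounds, so Theorem \ref{t1} holds for every $q>0$ with the same proof. For $m=2$ we have $r_v=2-q+q\sum_{w\sim v}1/k_w$, and we replace the summand in (\ref{phi2}) by $q/(i[q(i/2+2/5)+2-2q])$. The sum still exceeds $1$ for $q$ near $1$, and Theorem \ref{t1} again follows. In this range the sublinear rate proposed in \cite{bdif} cannot describe the limit of large degrees.

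In the copying model of Lambiotte et al.\ \cite{lkbr}, the new node links to each neighbor of its anchor independently. Dey et al.\ \cite{dey} recently proved a power law with an explicit exponent for it. There the attachment rate is an affine function of the degree alone, which fails when the number of links is fixed. They too bound variances by a martingale and a coupling, a standard method that we use in Lemma \ref{moments}.

The rigorous work closest to ours concerns the random friend tree, where the new node links only to a random neighbor of a random node. It has the same unbounded dependence between degrees, but almost all its nodes are leaves \cite{cj} and its hubs have linear degree \cite{ab}. Bohman, Dubroff and Warnke \cite{bdw} proved a polynomial lower bound for the degree distribution among its non-leaves. They also placed the number of non-leaves between $n^{0.43}$ and $n^{0.64}$, leaving the existence of an exponent open. The idea of following the low degree neighbors of a node with martingales appears in \cite{ab,bdw}. In that tree a leaf can remain a leaf forever, whereas here every degree tends to infinity. The potentials of Lemma \ref{potential} are designed to account for this loss.

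\section{Conclusion and discussion}

The shortest distance rule produces linear preferential attachment, up to constant factors, and a degree distribution bounded by power laws for every $m\ge2$. This confirms the polynomial tail observed in \cite{jj} and extends it to the small values of $m$ where the simulations suggested otherwise. For $m=2$ there is a single exponent, characterized by (\ref{alpha}). Since the largest degree grows no faster than $n^{0.256+o(1)}$, networks of the sizes simulated so far offer little range in which to see it.

Several questions remain. We have no closed formula for $\alpha$, and we have not shown that $P_n$ converges; our statements hold at finite $n$ or for all limit distributions. For $m\ge3$ the constants are far from optimal, and we have not shown that the local slope in Theorem \ref{t1}(c) has a limit. In that case a new node that reaches a hub goes on to link to other neighbors of the hub, so the network does not split into branches.

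\begin{thebibliography}{99}
\bibitem{ba} A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).
\bibitem{brst} B. Bollob\'as, O. Riordan, J. Spencer, and G. Tusn\'ady, Random Struct. Alg. {\bf 18}, 279 (2001).
\bibitem{jj} J. Jost and M. P. Joy, Phys. Rev. E {\bf 66}, 036126 (2002).
\bibitem{bdif} G. Bianconi, R. K. Darst, J. Iacovacci, and S. Fortunato, Phys. Rev. E {\bf 90}, 042806 (2014).
\bibitem{ak} K. B. Athreya and S. Karlin, Ann. Math. Statist. {\bf 39}, 1801 (1968).
\bibitem{krl} P. L. Krapivsky, S. Redner, and F. Leyvraz, Phys. Rev. Lett. {\bf 85}, 4629 (2000).
\bibitem{kak} S. Kakutani, Ann. of Math. {\bf 49}, 214 (1948).
\bibitem{chung} F. R. K. Chung, \emph{Spectral Graph Theory} (AMS, Providence, 1997).
\bibitem{pittel} B. Pittel, Random Struct. Alg. {\bf 5}, 337 (1994).
\bibitem{dms} S. N. Dorogovtsev, J. F. F. Mendes, and A. N. Samukhin, Phys. Rev. E {\bf 63}, 062101 (2001).
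\bibitem{gao} Y. Gao, \emph{The degree distribution of random $k$-trees}, arXiv:0808.0202.
\bibitem{hk} P. Holme and B. J. Kim, Phys. Rev. E {\bf 65}, 026107 (2002).
\bibitem{vaz} A. V\'azquez, Phys. Rev. E {\bf 67}, 056104 (2003).
\bibitem{jr} M. O. Jackson and B. W. Rogers, Am. Econ. Rev. {\bf 97}, 890 (2007).
\bibitem{lkbr} R. Lambiotte, P. L. Krapivsky, U. Bhat, and S. Redner, Phys. Rev. Lett. {\bf 117}, 218301 (2016).
\bibitem{dey} P. S. Dey, N. Maitra, J. M. Manthripragada, and G. Terlov, \emph{Uniform duplication-divergence random graphs I: Degrees and local limits}, arXiv:2611.00123.
\bibitem{cj} C. Cannings and J. Jordan, \emph{Random walk attachment graphs}, arXiv:1303.1052.
\bibitem{ab} L. Addario-Berry, S. Briend, L. Devroye, S. Donderwinkel, C. Kerriou, and G. Lugosi, \emph{Random friend trees}, arXiv:2403.20185.
\bibitem{bdw} T. Bohman, Q. Dubroff, and L. Warnke, \emph{On the random friend tree}, arXiv:2612.37642.
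\end{thebibliography}

\end{document}
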